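\documentclass[letterpaper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On a Kohler-Jobin inequality for triangles and parallelograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the product of the torsional rigidity of a planar domain and the
square of its first Dirichlet eigenvalue. P\'olya and Szeg\H{o} conjectured
in 1951, and Kohler-Jobin proved in 1978, that disks minimize this scale
invariant quantity. Its polygonal version would link the polygonal
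Saint-Venant and Faber--Krahn inequalities, but does not appear to be known
for any number of sides. We prove it for triangles, with a remainder of
optimal order. We also show that the square is the unique minimizer among
parallelograms, and that the corresponding statement holds for
parallelotopes in every dimension. No computer assistance is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Let $D\subset\R^d$, $d\ge2$, be a bounded domain with Lebesgue measure $|D|$.
Its torsion function $u_D\in H^1_0(D)$ solves $-\Delta u_D=1$. The
\textbf{torsional rigidity} of $D$ is
\begin{equation}\label{eq:T}
T(D)=\int_D u_D\,dx
=\sup_{v\in H^1_0(D)\setminus\{0\}}
\frac{\left(\int_D v\,dx\right)^2}{\int_D|\nabla v|^2dx},
\end{equation}
and the \textbf{first Dirichlet eigenvalue} of $D$ is
\begin{equation}\label{eq:lambda}
\lambda_1(D)=\inf_{v\in H^1_0(D)\setminus\{0\}}
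\frac{\int_D|\nabla v|^2dx}{\int_D v^2dx}.
\end{equation}
We are interested in the scale invariant functional
\[
K(D)=\lambda_1(D)^{(d+2)/2}\,T(D),
\]
which in the plane is $\lambda_1^2T$. P\'olya and Szeg\H{o} \cite{PS}
conjectured that disks minimize $K$. This was proved by Kohler-Jobin
\cite{KJ}; see Brasco \cite{Br} for all dimensions and for nonlinear
extensions. In the plane,
\begin{equation}\label{eq:link}
\bigl(\lambda_1(D)|D|\bigr)^2=K(D)\cdot\frac{|D|^2}{T(D)}.
\end{equation}
Hence the Kohler-Jobin inequality and the Saint-Venant inequality together
imply the Faber--Krahn inequality.

The polygonal Saint-Venant and Faber--Krahn inequalities, also conjectured
in \cite{PS}, state that the regular $n$-gon maximizes $T$ and minimizes
$\lambda_1$ among $n$-gons of given area. For $n=3,4$ they are classical.
For general $n$ they were proved in the recent preprints \cite{BBF,Li,Wang}.
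In view of \eqref{eq:link}, one is led to ask for the polygonal form of the
third inequality.

\begin{question}[Polygonal Kohler-Jobin inequality]\label{Q}
Does the regular $n$-gon minimize $K$ among polygons with at most $n$ sides?
\end{question}

The two known polygonal inequalities move the factors of $K$ in opposite
directions, so they do not answer this question. We have not found it
treated in the literature for any $n$. Here we answer it for $n=3$. It
remains open for $n\ge4$, where we treat only parallelograms.

For a triangle $\triangle$ with area $A$ and side lengths $a_1,a_2,a_3$, put
\begin{equation}\label{eq:q}
q=q(\triangle)=\frac{a_1^2+a_2^2+a_3^2}{4\sqrt3\,A}.
\end{equation}
By Weitzenb\"ock's inequality $q\ge1$, with equality only for equilateral
triangles.

\begin{thm}\label{thm:main}
Every triangle $\triangle\subset\R^2$ satisfies
\begin{equation}\label{eq:main}
\lambda_1(\triangle)^2\,T(\triangle)\ \ge\
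\frac{4\sqrt3\,\pi^4}{45}\left(1+\frac{q(\triangle)-1}{252}\right).
\end{equation}
Equality holds for equilateral triangles. In particular, they are the only
minimizers of $K$ among triangles.
\end{thm}

\begin{thm}\label{thm:par}
Let $d\ge2$ and let $C=(0,1)^d$. Every parallelotope $P\subset\R^d$
satisfies $K(P)\ge K(C)$, with equality if and only if $P$ is a cube. In
particular, squares are the only minimizers of $K$ among parallelograms.
\end{thm}

\begin{rem}
The minimum for triangles is $4\sqrt3\pi^4/45\approx15.00$, while the disk
gives $\pi j_{0,1}^4/8\approx13.13$. We make no claim about the constant
$1/252$, but the remainder in \eqref{eq:main} has the optimal order both as
$q\to1$ and as $q\to\infty$; see Remark \ref{rem:order}.
\end{rem}

Each factor of $K$ has been studied separately on triangles. Lower bounds
for $\lambda_1$ were given by Freitas and Siudeja \cite{FS}. Endo, Liu and
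Mariano \cite{ELM} recently gave a computer-assisted proof of the sharp
bound
\begin{equation}\label{eq:ELM}
\lambda_1(\triangle)A\ge
\frac{\pi^2(a_1+a_2+a_3)^2}{16A}+\frac{7\sqrt3\,\pi^2}{12}.
\end{equation}
Upper bounds for $T$ with a perimeter remainder are due to Gui, Hu and Li
\cite{GHL}. In the direction needed here, transplanting the cubic torsion
function of the equilateral triangle gives
\begin{equation}\label{eq:cubic}
T(\triangle)\ge\frac{A^2}{20\sqrt3\,q};
\end{equation}
see Ba\~nuelos and Mariano \cite[Lemma 2.1]{BM}, who used it to bound the
product $\lambda_1T/A$ on triangles. The estimates \eqref{eq:ELM} and
\eqref{eq:cubic} do not suffice for Question \ref{Q}. Near the equilateral
triangle $E$ their combination gives only
\[
\frac{K(\triangle)}{K(E)}\ge 1-\frac{5}{32}(q-1)+o(q-1).
\]

\subsection{Discussion of method of proof}
The rearrangement of Kohler-Jobin produces radial functions, so it cannot
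detect a polygonal extremal. Steiner symmetrization lowers $\lambda_1$ and
raises $T$, and gives no information on $K$. We therefore bound the two
factors separately, by explicit functions of $q$ that are exact at $q=1$.
The two bounds must be accurate enough that the growth of $\lambda_1^2$
outweighs the decay of $T$.

For the eigenvalue we use the vector field method of Hersch \cite{He} and
Protter \cite{Pr}. Our fields are combinations of the functions
$\cot\pi l_i$, where the $l_i$ are the barycentric coordinates. These
functions satisfy a quadratic identity, familiar from Sutherland's model
\cite{Su}. We construct a two-parameter family of triangles on which the
identity makes the pointwise Hersch--Protter bound constant. A topological
argument then shows that the family contains every triangle up to
similarity.

For the torsional rigidity we multiply the cubic test function behind
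\eqref{eq:cubic} by an affine factor, chosen from the nonconstant part of
its Laplacian. The theorem then follows from one algebraic identity in $q$.

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes the notation and proves two preliminary
estimates. Sections \ref{sec:eig} and \ref{sec:tor} give the lower bounds
for the eigenvalue and for the torsional rigidity. They are combined in
Section \ref{sec:collect} to prove Theorem \ref{thm:main}. Theorem
\ref{thm:par} is proved in Section \ref{sec:par}.

\section{Preliminaries for triangles}\label{sec:prelim}

\subsection{Proof set up}
Indices are taken modulo $3$. For $V,W\in\R^2$, let $V^\perp$ be the
rotation of $V$ by $\pi/2$ and let $V\times W=V^\perp\cdot W$.

Let $l_1,l_2,l_3$ be the barycentric coordinates of $\triangle$, where $l_i$
vanishes on the side of length $a_i$, and put $n_i=\nabla l_i$. Then
\begin{equation}\label{eq:n}
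n_1+n_2+n_3=0,\qquad |n_i|=\frac{a_i}{2A},\qquad
|n_1\times n_2|=\frac1{2A},
\end{equation}
and consequently
\begin{equation}\label{eq:G}
G:=|n_1|^2+|n_2|^2+|n_3|^2=\frac{\sqrt3\,q}{A}.
\end{equation}
Conversely, any three vectors with sum zero and $n_1\times n_2\ne0$ arise
from a triangle: take $l_1=n_1\cdot x$, $l_2=n_2\cdot x$ and
$l_3=1+n_3\cdot x$.

If $E$ is equilateral with area $A$, then the first eigenfunction is a
multiple of $\prod_i\sin\pi l_i$ and the torsion function is a multiple of
$l_1l_2l_3$. The classical values are
\begin{equation}\label{eq:E}
\lambda_1(E)=\frac{4\pi^2}{\sqrt3\,A},\qquad
T(E)=\frac{A^2}{20\sqrt3},\qquad
K(E)=\frac{4\sqrt3\,\pi^4}{45}.
\end{equation}

\subsection{Preliminary estimates}
We recall the Hersch--Protter bound together with its short proof.

\begin{lem}[\cite{He,Pr}]\label{lem:HP}
If $Y\in C^1(D;\R^d)$, then
$\lambda_1(D)\ge\inf_D\left(\dv Y-|Y|^2\right)$.
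\end{lem}

\begin{proof}
For $v\in C_c^\infty(D)$, integration by parts gives
\[
0\le\int_D|\nabla v+vY|^2dx
=\int_D|\nabla v|^2dx-\int_D\left(\dv Y-|Y|^2\right)v^2dx.
\]
The infimum in \eqref{eq:lambda} may be restricted to such functions.
\end{proof}

\begin{lem}\label{lem:cot}
Suppose that $V_1,V_2,V_3\in\R^2$ satisfy
\begin{equation}\label{eq:V}
V_i\cdot n_i=|V_i|^2\quad\text{for all }i,\qquad
V_i\cdot V_j=-1\quad\text{for }i\ne j.
\end{equation}
Then
$\lambda_1(\triangle)\ge\pi^2\left(2+|V_1|^2+|V_2|^2+|V_3|^2\right)$.
\end{lem}

\begin{proof}
The functions $c_i=\cot\pi l_i$ are smooth in the open triangle, and
$\nabla c_i=-\pi(1+c_i^2)n_i$. The three positive angles $\pi l_i$ add up to
$\pi$, so
\[
c_1c_2+c_2c_3+c_3c_1=1.
\]
Let $Y=-\pi\sum_ic_iV_i$. By \eqref{eq:V},
\[
\dv Y=\pi^2\sum_i(1+c_i^2)|V_i|^2,\qquad
|Y|^2=\pi^2\Bigl(\sum_ic_i^2|V_i|^2-2\Bigr).
\]
Subtract and apply Lemma \ref{lem:HP}.
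\end{proof}

\section{Proof of Theorem \ref{thm:main}: Lower bound for the eigenvalue}
\label{sec:eig}

\begin{prop}\label{prop:eig}
Every triangle satisfies
\[
\lambda_1(\triangle)\ge\frac{4\pi^2}{\sqrt3\,A}\cdot\frac{3q+5}{8}.
\]
\end{prop}

This inequality can also be deduced from \eqref{eq:ELM} and the
Finsler--Hadwiger inequality
$(a_1+a_2+a_3)^2\ge2\sum_ia_i^2+4\sqrt3A$. The proof below is independent of
\cite{ELM}, and keeps Theorem \ref{thm:main} free of machine computation.

We start from the vectors $V_i$ and build the triangle from them. Let
\[
\Sigma=\{p\in\R^3:\ p_i\ge0,\ p_1+p_2+p_3=1\},
\]
and let $\Sigma^\circ$ be the subset where all $p_i>0$. For $p\in\Sigma$ put
\[
\sigma_2=p_1p_2+p_2p_3+p_3p_1,\qquad \sigma_3=p_1p_2p_3,
\]
and
\begin{equation}\label{eq:h}
h_i(p)=(1-p_i)\left(p_{i+1}p_{i+2}+p_i(p_{i+1}-p_{i+2})^2\right).
\end{equation}
We have
\begin{align*}
\sum_i(1-p_i)p_{i+1}p_{i+2}&=\sigma_2-3\sigma_3,\\
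\sum_ip_i(p_{i+1}-p_{i+2})^2&=\sigma_2-9\sigma_3,\\
\sum_ip_i^2(p_{i+1}-p_{i+2})^2&=2\sigma_2^2-6\sigma_3.
\end{align*}
Adding the first two identities and subtracting the third gives
\begin{equation}\label{eq:sumh}
h_1+h_2+h_3=2\left(\sigma_2-\sigma_2^2-3\sigma_3\right).
\end{equation}

\begin{lem}\label{lem:family}
For each $p\in\Sigma^\circ$ there is a triangle $\triangle_p$ whose side
lengths are proportional to $\sqrt{h_1},\sqrt{h_2},\sqrt{h_3}$ and which
satisfies the inequality of Proposition \ref{prop:eig}.
\end{lem}

\begin{proof}
\textbf{Step 1: the vectors $V_i$.}
By the Cauchy--Schwarz inequality, the quadratic form
$\sum_i\xi_i^2/p_i-(\sum_i\xi_i)^2$ is nonnegative, and its kernel is spanned
by $p$. It is therefore the Gram form of three vectors spanning $\R^2$:
\[
|V_i|^2=\frac{1-p_i}{p_i},\qquad V_i\cdot V_j=-1\ \ (i\ne j),\qquad
\sum_ip_iV_i=0.
\]
We have $(V_1\times V_2)^2=|V_1|^2|V_2|^2-1=p_3^2/\sigma_3$. After a
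reflection we may assume that $V_1\times V_2>0$. Taking cross products with
$\sum_ip_iV_i=0$ then gives
\[
V_i\times V_{i+1}=\frac{p_{i+2}}{\sqrt{\sigma_3}}\qquad\text{for all }i.
\]

\textbf{Step 2: the triangle.}
Define
\[
n_i=V_i+\tau_iV_i^\perp,\qquad
\tau_i=\frac{p_i(p_{i+1}-p_{i+2})}{\sqrt{\sigma_3}}.
\]
Then \eqref{eq:V} holds. Moreover,
\begin{align*}
V_1\cdot(n_1+n_2+n_3)
&=\frac1{p_1}-3+\tau_2\,V_2\times V_1+\tau_3\,V_3\times V_1\\
&=\frac1{p_1}-3+\frac{(p_1-p_3)+(p_1-p_2)}{p_1}=0.
\end{align*}
By cyclic symmetry the same holds with $V_2$ in place of $V_1$. Hence
$n_1+n_2+n_3=0$. Next, since $V_1\cdot V_2=-1$,
\[
n_1\times n_2=(1+\tau_1\tau_2)\,V_1\times V_2+\tau_1-\tau_2,
\]
so that
\begin{align*}
\sqrt{\sigma_3}\;n_1\times n_2
&=p_3+(p_2-p_3)(p_3-p_1)+p_1(p_2-p_3)-p_2(p_3-p_1)\\
&=p_3(1-p_3)+p_1p_2=\sigma_2>0.
\end{align*}
Thus the $n_i$ are the gradients of the barycentric coordinates of a
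triangle $\triangle_p$. By \eqref{eq:n}, its area is
\[
A=\frac1{2y},\qquad\text{where}\quad y=\frac{\sigma_2}{\sqrt{\sigma_3}}.
\]
Its side lengths are proportional to the numbers $|n_i|$, and
\[
|n_i|^2=(1+\tau_i^2)\frac{1-p_i}{p_i}=\frac{h_i}{\sigma_3}.
\]

\textbf{Step 3: the estimate.}
By \eqref{eq:sumh}, $G/2=\sigma_2/\sigma_3-y^2-3$. Lemma \ref{lem:cot} gives
\[
\frac{\lambda_1(\triangle_p)}{\pi^2}\ge2+\sum_i\frac{1-p_i}{p_i}
=\frac{\sigma_2}{\sigma_3}-1=\frac G2+y^2+2.
\]
Multiplying by $A$ and using \eqref{eq:G}, we find
\[
\frac{\lambda_1(\triangle_p)A}{\pi^2}\ge\frac{\sqrt3}{2}\,q+\frac{y^2+2}{2y}.
\]
Newton's inequality $\sigma_2^2\ge3(p_1+p_2+p_3)\sigma_3$ says that
$y\ge\sqrt3$. The function $(y^2+2)/(2y)$ is increasing for $y\ge\sqrt2$, so
the last term is at least $5/(2\sqrt3)$. Therefore
$\lambda_1(\triangle_p)A\ge\pi^2(3q+5)/(2\sqrt3)$, as claimed.
\end{proof}

\begin{lem}\label{lem:onto}
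Every triangle is similar to $\triangle_p$ for some $p\in\Sigma^\circ$.
\end{lem}

\begin{proof}
The triangles of perimeter $2$ are exactly those with side lengths
$1-x_1,1-x_2,1-x_3$ for some $x\in\Sigma^\circ$. The point $x$ that
corresponds to the similarity class of $\triangle_p$ is $\Phi(p)$, where
\[
\Phi_i(p)=1-\frac{2\sqrt{h_i}}{\sqrt{h_1}+\sqrt{h_2}+\sqrt{h_3}}.
\]
Thus $\Phi(\Sigma^\circ)\subset\Sigma^\circ$, and we must show that equality
holds. We first show that $\Phi$ extends continuously to $\Sigma$ and is the
identity on $\partial\Sigma$.

If $p_1=0$ and $p_2p_3>0$, then $p_2+p_3=1$ and \eqref{eq:h} gives
\[
(h_1,h_2,h_3)=p_2p_3\,(1,p_3^2,p_2^2).
\]
The formula for $\Phi$ is therefore continuous near such a point, and its
value there is $(0,1-p_3,1-p_2)=p$. Next let $p\to(1,0,0)$ in $\Sigma$, and
put $\varepsilon=p_2+p_3>0$. Then
\[
h_1=O(\varepsilon^3),\qquad h_2=\varepsilon+O(\varepsilon^2),\qquad
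h_3=\varepsilon+O(\varepsilon^2),
\]
so $\Phi(p)\to(1,0,0)$. The other edges and vertices follow by symmetry.

Hence $\Phi:\Sigma\to\Sigma$ is continuous and fixes the boundary pointwise.
If it omitted a point of $\Sigma^\circ$, then radial projection from that
point would produce a retraction of $\Sigma$ onto $\partial\Sigma$. This is
impossible by Brouwer's theorem. So each $x\in\Sigma^\circ$ has a preimage,
and that preimage lies in $\Sigma^\circ$ because the boundary is fixed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eig}]
Both $\lambda_1A$ and $q$ are invariant under similarities. The result
follows from Lemmas \ref{lem:family} and \ref{lem:onto}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Lower bound for the torsional
rigidity}\label{sec:tor}

The next estimate improves \eqref{eq:cubic} for every triangle that is not
equilateral.

\begin{prop}\label{prop:tor}
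Every triangle satisfies
\[
T(\triangle)\ge\frac{A^2}{20\sqrt3}\cdot\frac{63\,q}{55q^2+8}.
\]
\end{prop}

Put $\gamma_i=|n_i|^2-G/3$, so that $\gamma_1+\gamma_2+\gamma_3=0$, and
define
\[
b=l_1l_2l_3,\qquad L=\sum_i\gamma_il_i,\qquad
S_2=\sum_i\gamma_i^2,\qquad S_3=\sum_i\gamma_i^3=3\gamma_1\gamma_2\gamma_3.
\]
For a function $f$ on $\triangle$, write
$\langle f\rangle=\int_\triangle fb\,dx\big/\int_\triangle b\,dx$.

\begin{lem}\label{lem:mom}
The following relations hold:
\begin{gather}
-\Delta b=\frac G3-2L,\qquad |\nabla L|^2=\frac{GS_2}{2}+3S_3,
\label{eq:m1}\\
\int_\triangle b\,dx=\frac A{60},\qquad \langle b\rangle=\frac1{42},\qquad
\langle L\rangle=0,\qquad \langle L^2\rangle=\frac{S_2}{21},\qquad
\langle L^3\rangle=\frac{S_3}{84},
\label{eq:m2}\\
S_2=\frac{G^2}{6}\left(1-\frac1{q^2}\right),\qquad |S_3|\le\frac{GS_2}{6}.
\label{eq:m3}
\end{gather}
\end{lem}

\begin{proof}
Since $n_1+n_2+n_3=0$, we have
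\[
2\,n_{i+1}\cdot n_{i+2}=2|n_i|^2-G=2\gamma_i-\frac G3.
\]
Hence $\Delta b=\sum_il_i(2\gamma_i-G/3)=2L-G/3$. Using also
$\sum_i\gamma_{i+1}\gamma_{i+2}=-S_2/2$, we obtain
\[
|\nabla L|^2=\sum_i\gamma_i^2\Bigl(\gamma_i+\frac G3\Bigr)
+\sum_i\gamma_{i+1}\gamma_{i+2}\Bigl(2\gamma_i-\frac G3\Bigr)
=S_3+\frac{GS_2}{3}+2S_3+\frac{GS_2}{6}.
\]
This proves \eqref{eq:m1}.

The standard formula
\[
\int_\triangle l_1^{i}l_2^{j}l_3^{k}\,dx=\frac{2A\;i!\,j!\,k!}{(i+j+k+2)!}
\]
gives $\int_\triangle b\,dx=A/60$ and, for $i\ne j$,
\[
\langle l_i\rangle=\tfrac13,\quad
\langle l_i^2\rangle=\tfrac17,\quad
\langle l_il_j\rangle=\tfrac2{21},\quad
\langle l_i^3\rangle=\tfrac1{14},\quad
\langle l_i^2l_j\rangle=\tfrac1{28},\quad
\langle b\rangle=\tfrac1{42}.
\]
Because the $\gamma_i$ have sum zero,
$\sum_{i\ne j}\gamma_i\gamma_j=-S_2$ and
$\sum_{i\ne j}\gamma_i^2\gamma_j=-S_3$. Thus $\langle L\rangle=0$ and
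\[
\langle L^2\rangle=\Bigl(\frac17-\frac2{21}\Bigr)S_2,\qquad
\langle L^3\rangle=\Bigl(\frac1{14}-\frac3{28}+\frac2{42}\Bigr)S_3,
\]
which is \eqref{eq:m2}.

Finally, Heron's formula and \eqref{eq:n} give
\[
\frac1{A^2}=G^2-2\sum_i|n_i|^4=\frac{G^2}{3}-2S_2.
\]
By \eqref{eq:G} the left side equals $G^2/(3q^2)$, which yields the formula
for $S_2$. The discriminant identity
$\prod_{i<j}(\gamma_i-\gamma_j)^2=\frac12S_2^3-3S_3^2$ then shows that
$|S_3|\le S_2\sqrt{S_2/6}\le GS_2/6$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tor}]
For $\xi\in\R$, the polynomial $v=b(1+\xi L)$ belongs to
$H^1_0(\triangle)$. By \eqref{eq:m2}, $\int_\triangle v\,dx=A/60$. Since $b$
vanishes on $\partial\triangle$, every polynomial $f$ satisfies
\[
\int_\triangle|\nabla(bf)|^2dx
=\int_\triangle b^2|\nabla f|^2dx-\int_\triangle f^2\,b\,\Delta b\,dx.
\]
Taking $f=1+\xi L$ and applying Lemma \ref{lem:mom}, we obtain
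\begin{align*}
\frac{60}{A}\int_\triangle|\nabla v|^2dx
&=\xi^2\langle b\rangle|\nabla L|^2
+\Bigl\langle(1+\xi L)^2\Bigl(\frac G3-2L\Bigr)\Bigr\rangle\\
&=\frac G3-\frac{4S_2}{21}\,\xi
+\Bigl(\frac{GS_2}{36}+\frac{S_3}{21}\Bigr)\xi^2\\
&\le\frac G3-\frac{4S_2}{21}\,\xi+\frac{GS_2}{28}\,\xi^2.
\end{align*}
Choose $\xi=8/(3G)$. By \eqref{eq:m3}, the last line becomes
\[
\frac G3-\frac{16\,S_2}{63\,G}=\frac G3\cdot\frac{55q^2+8}{63q^2}.
\]
Now \eqref{eq:T} and \eqref{eq:G} give
\[
T(\triangle)\ge\frac{A}{20\,G}\cdot\frac{63q^2}{55q^2+8}
=\frac{A^2}{20\sqrt3}\cdot\frac{63\,q}{55q^2+8}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main} for all triangles}
\label{sec:collect}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:eig} and \ref{prop:tor}, together with \eqref{eq:E},
give
\[
\frac{K(\triangle)}{K(E)}\ge\frac{63\,q\,(3q+5)^2}{64\,(55q^2+8)}.
\]
We use the two factorizations
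\begin{align*}
63q(3q+5)^2-64(55q^2+8)&=(q-1)(567q^2-1063q+512),\\
63(567q^2-1063q+512)-16(55q^2+8)&=(q-1)(34841q-32128).
\end{align*}
They show that
\[
\frac{63\,q\,(3q+5)^2}{64\,(55q^2+8)}
=1+\frac{q-1}{252}+\frac{(q-1)^2(34841q-32128)}{4032\,(55q^2+8)}.
\]
The last term is nonnegative for $q\ge1$, which proves \eqref{eq:main}.
Equilateral triangles give equality by \eqref{eq:E}. Every other triangle
has $q>1$, and hence $K(\triangle)>K(E)$.
\end{proof}

\begin{rem}\label{rem:order}
Three classical upper bounds are
\[
\lambda_1(\triangle)\le\frac{4\pi^2q}{\sqrt3\,A},\qquad
T(\triangle)\le\frac{A^2}{20\sqrt3},\qquad
\lambda_1(\triangle)T(\triangle)\le A;
\]
see \cite{LS} for the first and \cite{PS} for the other two. They imply
$K(\triangle)\le K(E)\,q^2$ and $K(\triangle)\le4\pi^2q/\sqrt3$. Together
with \eqref{eq:main}, this shows that $K(\triangle)-K(E)$ lies between two
positive absolute multiples of $q-1$ on the whole class of triangles.
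\end{rem}

\section{Lower bound for parallelograms and parallelotopes}\label{sec:par}

Up to translation, a parallelotope has the form $P=N^{-1}C$, where
$C=(0,1)^d$ and $N$ is an invertible matrix. Let $n_1,\dots,n_d$ be the rows
of $N$ and let $s_1,\dots,s_d>0$ be its singular values. Then
$|P|=(s_1\cdots s_d)^{-1}$, and $P$ is a cube exactly when all the $s_i$ are
equal.

The first estimate below extends an argument of Hooker and Protter \cite{HP}
for rhombi. The second is the transplantation bound of P\'olya and Schiffer
\cite{PSch}. We include the proofs.

\begin{lem}\label{lem:par}
Every parallelotope satisfies
\[
\lambda_1(P)\ge\lambda_1(C)\Bigl(\frac1d\sum_is_i\Bigr)^2,\qquad
T(P)\ge\frac{d\,T(C)}{s_1\cdots s_d\sum_is_i^2}.
\]
\end{lem}

\begin{proof}
Write $N=HO$, with $H$ symmetric positive definite and $O$ orthogonal. The
rows $e_i$ of $O$ are orthonormal, $n_i\cdot e_i=H_{ii}$, and
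$\sum_iH_{ii}=\sum_is_i$. The field
\[
Y(x)=-\pi\sum_iH_{ii}\cot(\pi\,n_i\cdot x)\,e_i
\]
is smooth in $P$ and satisfies
\[
\dv Y-|Y|^2=\pi^2\sum_iH_{ii}^2\ge\frac{\pi^2}{d}\Bigl(\sum_is_i\Bigr)^2.
\]
Since $\lambda_1(C)=d\pi^2$, Lemma \ref{lem:HP} gives the first bound.

The symmetries of the cube give
$\int_C\partial_iu_C\,\partial_ju_C\,dx=\delta_{ij}T(C)/d$. Hence the
function $v(x)=u_C(Nx)$ satisfies
\[
\int_Pv\,dx=|P|\,T(C),\qquad
\int_P|\nabla v|^2dx=\frac{|P|\,T(C)}{d}\sum_is_i^2.
\]
The second bound follows from \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:par}]
By scale invariance we may assume that $\sum_is_i=d$. Lemma \ref{lem:par}
then gives
\[
K(P)\ge\frac{d\,K(C)}{f(s)},\qquad f(s)=s_1\cdots s_d\sum_is_i^2.
\]
It remains to show that $f(s)\le d$, with equality only at $s=(1,\dots,1)$.

The function $f$ attains its maximum on the simplex
$\{s_i\ge0,\ \sum_is_i=d\}$ at a point with positive coordinates. Suppose
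that two of these coordinates differ, say $s_1\ne s_2$. Keep $m=s_1+s_2$ and
the other coordinates fixed, and put $t=s_1s_2$ and $R=\sum_{i\ge3}s_i^2$.
Then $f$ is a positive multiple of $t(m^2-2t+R)$. Its derivative in $t$ is
$m^2-4t+R$, which is positive for $t<m^2/4$. Replacing $s_1$ and $s_2$ by
their mean therefore strictly increases $f$, a contradiction.

So the only maximum point is $(1,\dots,1)$, where $f=d$. Thus $K(P)>K(C)$
unless $P$ is a cube, and cubes give equality by scale invariance.
\end{proof}

\begin{rem}
Let $P$ be a parallelogram with side lengths $a_1,a_2$, and put
$q=(a_1^2+a_2^2)/(2|P|)$. Then $q=(s_1^2+s_2^2)/(2s_1s_2)$, and Lemma
\ref{lem:par} gives the quantitative form
\[
K(P)\ge K(C)\left(1+\frac{(q-1)^2}{4q}\right).
\]
Our proofs use the explicit ground states of the equilateral triangle and
the cube, and the fact that all competitors are affine images of them. They
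do not extend to general quadrilaterals, which are the first open case of
Question \ref{Q}.
\end{rem}

\end{document}
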